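\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{On the sharp constants in Lieb--Thirring inequalities\\ on a magnetic ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the operator $-(\frac{d}{dx}+iA)^2-V$ on $2\pi$-periodic functions, where $V\ge0$. We look for the least constant $L_\gamma(\alpha)$ in the Lieb--Thirring inequality
\begin{equation}\label{LT}
\sum_{\lambda_j<0}|\lambda_j|^\gamma\le L_\gamma(\alpha)\int\limits_0^{2\pi}V^{\gamma+\frac12}\,dx,
\qquad \frac12\le\gamma\le\frac32 .
\end{equation}
Here $\alpha=\frac1{2\pi}\int_0^{2\pi}A\,dx$ is the flux. A gauge transformation turns the operator into $-\frac{d^2}{dx^2}-V$ acting on \emph{functions with flux $\alpha$}, that is, on functions satisfying $u(x+2\pi)=e^{2\pi i\alpha}u(x)$. For integer flux there is no finite constant in (\ref{LT}), so by periodicity and complex conjugation it is enough to take $0<\alpha\le\frac12$.

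On the line the sharp constant is
\begin{equation}\label{line}
\ell_\gamma=\Big(\frac{2\gamma-1}{2\gamma+1}\Big)^{\gamma-\frac12}\frac{\Gamma(\gamma+1)}{\sqrt\pi\,\Gamma(\gamma+\frac32)},\qquad \ell_{1/2}=\frac12,
\end{equation}
and it coincides with the sharp constant for the lowest eigenvalue alone. This is proved in \cite{LT} for $\gamma=\frac32$, in \cite{HLT} for $\gamma=\frac12$, in \cite{RS} for $\gamma=1$, and in \cite{OAI} for all $\frac12<\gamma<\frac32$.

On the ring the lowest eigenvalue is well understood. Nazarov and Scheglova \cite{NS} studied the embedding constant
$$
\mu_q(\alpha)=\min\Big\{\frac{\|w'\|_2}{\|w\|_q}\ :\ w\ \text{has flux}\ \alpha\Big\}
$$
(norms are taken over a period). They proved that $\mu_q(\alpha)=(2\pi)^{\frac12-\frac1q}\alpha$ if $(q+2)\alpha^2\le1$, and that $\mu_q(\alpha)$ is strictly smaller otherwise. Sharp interpolation inequalities and estimates of $\lambda_1$ were obtained in \cite{ILLZ} and \cite{DELL}. For the whole sum in (\ref{LT}), upper bounds on $L_\gamma(\alpha)$ with $\gamma\ge1$ are given in \cite{ILLZ} and \cite{IL}. For the critical exponent $\gamma=\frac12$ the inequality was established, without the sharp constant, in \cite{LRS}, where it is used to count bound states of the Aharonov--Bohm operator in the plane.

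We settle the critical case for every flux. This is the magnetic counterpart of the Hundertmark--Lieb--Thomas theorem:
\begin{equation}\label{main1}
L_{1/2}(\alpha)=\frac1{2\sin2\pi\alpha}\quad\text{for}\ \ 0<\alpha\le\frac14,
\qquad
L_{1/2}(\alpha)=\frac12\quad\text{for}\ \ \frac14\le\alpha\le\frac12 .
\end{equation}
For all the other exponents we find the sharp constant in an explicit range of fluxes. It turns out to be given by the constant of \cite{NS} at the \emph{doubled} flux:
\begin{equation}\label{main2}
L_\gamma(\alpha)=\frac{C_\gamma}{\mu_q(2\alpha)},\qquad q=\frac2{2\gamma-1},\qquad
C_\gamma=\frac{2\,(\gamma/\pi)^\gamma}{(2\gamma+1)^{\gamma+\frac12}},
\end{equation}
provided that $\frac12\le\gamma<1$ and $\alpha\le\frac17$, or $1\le\gamma\le\frac32$ and $\alpha\le\frac15$. In this range a constant potential is optimal exactly when $16\gamma\alpha^2\le2\gamma-1$. We also reduce the minimization of each single eigenvalue $\lambda_k$ over a ball in $L_p$ to the case $k=1$. For $\gamma>\frac12$ and larger fluxes we do not determine $L_\gamma(\alpha)$; see Remark \ref{open}.

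Section 2 deals with single eigenvalues. In Section 3 we compare the sum in (\ref{LT}) with its average over the flux and obtain (\ref{main2}). In Sections 4 and 5 we prove (\ref{main1}) by a majorization argument, which uses the Green function together with its complex conjugate. The proof of (\ref{main1}) does not depend on \cite{RS} or \cite{OAI}.\medskip

Throughout, $p=\gamma+\frac12$ and $q=\frac1{p-1}$, with $q=\infty$ for $\gamma=\frac12$. We write $\lambda_j(\beta)$ or $\lambda_j(\beta,V)$ for the eigenvalues at flux $\beta$, and we use the following facts of Floquet theory \cite{E}. The function $\lambda_j$ is continuous on $[0,\frac12]$; it increases for odd $j$ and decreases for even $j$, and $\max\lambda_j\le\min\lambda_{j+1}$. For $0<\beta<\frac12$ the eigenvalues are simple. They are the zeros of $\Delta(\lambda)-\cos2\pi\beta$, and these zeros are simple. The discriminant $\Delta$ is an entire function of order $\frac12$, and $\Delta(\lambda)\to+\infty$ as $\lambda\to-\infty$. Finally, $\alpha_k$ is the $k$-th smallest of the numbers $|n+\alpha|$, $n\in\mathbb Z$:
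\begin{equation}\label{ak}
2\alpha_k=k-1+2\alpha\quad\text{for odd }k,\qquad 2\alpha_k=k-2\alpha\quad\text{for even }k.
\end{equation}

\section{Sharp estimates of a single eigenvalue}

Let $L^1_\gamma(\alpha)$ be the sharp constant in (\ref{LT}) when only the term $j=1$ is kept. The change of variables in the next proof was used for $\gamma=1$ on the line by Benguria and Loss \cite{BL}.

\begin{lemma}\label{one}
Let $\frac12\le\gamma\le\frac32$. Then
\begin{equation}\label{L1}
L^1_\gamma(\alpha)=\frac{C_\gamma}{\mu_q(2\alpha)}\ge\frac{\ell_\gamma}{\sin2\pi\alpha}\qquad\text{for}\quad 0<\alpha\le\frac14.
\end{equation}
If $\gamma\le1$ and $\frac14\le\alpha\le\frac12$, then $L^1_\gamma(\alpha)=\ell_\gamma$.
\end{lemma}

\begin{proof}
We express $\lambda_1$ by the Rayleigh quotient, optimize the shape of $V$ by the H\"older inequality, and then optimize the value of $\|V\|_p$. This gives
\begin{equation}\label{GN}
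L^1_\gamma(\alpha)=\frac{(2\gamma)^\gamma}{(2\gamma+1)^{p}}\ \sup_u\,\frac{\|u\|_{2q+2}^{2\gamma+1}}{\|u'\|_2\,\|u\|_2^{2\gamma}},
\end{equation}
where $u$ has flux $\alpha$. We may take $u$ smooth and without zeros, because for smooth $u$ the function $u-\zeta e^{i\alpha x}$ has no zeros for almost all $\zeta\in\mathbb C$. Let $\|u\|_2^2=2\pi$ and put
\begin{equation}\label{square}
s=\int\limits_0^x|u|^2\,dy,\qquad w(s)=u(x)^2 .
\end{equation}
Then $w$ has flux $2\alpha$, $\|w'\|_2=2\|u'\|_2$ and $\|w\|_q=\|u\|_{2q+2}^{2\gamma+1}$. So the expression in (\ref{GN}) equals $C_\gamma\|w\|_q/\|w'\|_2$, and $L^1_\gamma(\alpha)\le C_\gamma/\mu_q(2\alpha)$.

Conversely, let $w$ be smooth, without zeros, and with flux $2\alpha$. Its argument changes by $2\pi(2\alpha+n)$ over a period, $n\in\mathbb Z$. We multiply the argument by $\frac{2\alpha}{2\alpha+n}$; since $2\alpha\le\frac12$, this does not increase $\|w'\|_2$. We also multiply $w$ by a constant so that $\int_0^{2\pi}|w|^{-1}ds=2\pi$. Now (\ref{square}) is inverted by $dx=ds/|w|$, $u=\sqrt w$, and $u$ has flux $\alpha$. This proves the equality in (\ref{L1}).

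On the line the right-hand side of (\ref{GN}) equals $\ell_\gamma$, and it suffices to consider $u>0$. Here (\ref{square}) produces positive functions on $(0,2\pi)$ vanishing at both ends, and every such function that is smooth on $[0,2\pi]$ arises in this way. Hence
$$
\ell_\gamma=\frac{C_\gamma}{\mu_q^D},\qquad \mu_q^D=\min_{\psi\in H^1_0(0,2\pi)}\frac{\|\psi'\|_2}{\|\psi\|_q}.
$$
Extend a real minimizer $\psi$ by $\psi(s+2\pi)=-\psi(s)$. After a shift and a normalization we have $\psi(2\pi)=-\psi(0)=\max|\psi|=1$. The function $w=\cos2\pi\alpha+i\psi\sin2\pi\alpha$ on $[0,2\pi]$ satisfies $w(2\pi)=e^{4\pi i\alpha}w(0)$ and $|w|\ge|\psi|$. Therefore $\mu_q(2\alpha)\le\mu_q^D\sin2\pi\alpha$, which is the inequality in (\ref{L1}).

Finally, let $\gamma\le1$, so that $q\ge2$. If $w$ has flux $\frac12$, then both $\operatorname{Re}w$ and $\operatorname{Im}w$ vanish somewhere. Since $\|w\|_q^2\le\|\operatorname{Re}w\|_q^2+\|\operatorname{Im}w\|_q^2$, we get $\mu_q(\frac12)\ge\mu_q^D$. As $\lambda_1$ increases with the flux, $L^1_\gamma(\alpha)\le L^1_\gamma(\frac14)\le\ell_\gamma$ for $\alpha\ge\frac14$. The opposite inequality holds because the quotient in (\ref{GN}) is invariant under dilations, and any compactly supported function can be compressed into one period.
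\end{proof}

The next theorem shows that $\lambda_k$ is minimized by a potential made of $k$ equal cells. For separated boundary conditions such a reduction is familiar; see, e.g., \cite{WMZ}.

\begin{theorem}\label{kth}
Let $1<p<\infty$, $0<\alpha<\frac12$, $k\ge1$ and $t>0$. Then, with both minima taken over non-negative potentials,
\begin{equation}\label{kmin}
\min_{\|V\|_p\le t}\lambda_k(\alpha,V)=k^2\min_{\|W\|_p\le t/k^2}\lambda_1\Big(\frac{\alpha_k}k,W\Big).
\end{equation}
Consequently, for $\gamma=p-\frac12$ and $\lambda_k<0$ we have the sharp estimate
\begin{equation}\label{weak0}
k\,|\lambda_k|^\gamma\le L^1_\gamma\Big(\frac{\alpha_k}k\Big)\int\limits_0^{2\pi}V^p\,dx .
\end{equation}
\end{theorem}

\begin{proof}
The minima are attained, since the eigenvalues are continuous under weak convergence of potentials in $L_p$. Let $V(x)=k^2W(kx)$. Its spectrum consists of the numbers $k^2\lambda_i(\alpha_j/k,W)$ with $1\le j\le k$, $i\ge1$. The $k$-th of them is $k^2\lambda_1(\alpha_k/k,W)$, and we get the inequality ``$\le$'' in (\ref{kmin}).

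Now let $V$ be a minimizer on the left, and let $u$ be an eigenfunction for $\lambda=\lambda_k(\alpha,V)$. The solutions $u$ and $\bar u$ are independent, so $a=\operatorname{Im}(\bar uu')$ is a non-zero constant, and $u$ has no zeros. Write $u=\eta^{-1/2}e^{i\varphi}$; then $\varphi'=a\eta$. The increment of $\varphi$ over a period lies in $2\pi(\mathbb Z+\alpha)$ and varies continuously when $V$ is deformed to zero. Hence it equals $\pm2\pi\alpha_k$.

We claim that $V$ has period $2\pi/m$ for some integer $m\ge k$. For constant $V$ this is clear, so let $V$ be non-constant with least period $2\pi/m$. As $\lambda$ is simple, the first variation shows that $V$ maximizes $\int V|u|^2dx$ in the ball. Thus $V=b|u|^{2q}$ with $b>0$, and the eigenvalue equation has the first integral $|u'|^2+\lambda|u|^2+\frac b{q+1}|u|^{2q+2}=\mathcal E$. With $\varphi$ as the independent variable it takes the form
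$$
\frac{a^2}4\big(\eta_\varphi^2+4\eta^2\big)+\lambda+\frac b{q+1}\,\eta^{-q}=\mathcal E\eta .
$$
We differentiate, cancel $y=\eta_\varphi$ (an analytic function, not identically zero), and differentiate again:
$$
y_{\varphi\varphi}+\Big(4+\frac{2bq}{a^2}\,\eta^{-q-2}\Big)y=0 .
$$
By the Sturm theorem, consecutive critical points of $\eta(\varphi)$ are less than $\frac\pi2$ apart. The function $\eta$ solves an autonomous second order equation without the first derivative, so it is symmetric about each of them and has a period less than $\pi$. Therefore $\varphi$ changes by less than $\pi$ over the least period of $V$. This means that $2\pi\alpha_k/m<\pi$. So $m>2\alpha_k>k-1$, as claimed.

Put $W(x)=k^{-2}V(x/m)$ and $v(x)=|u(x/m)|\exp\big(i\frac mk\varphi(x/m)\big)$. Then $\|W\|_p\le t/k^2$, the function $v$ has flux $\pm\alpha_k/k$, and $k|v'(x)|\le|u'(x/m)|$. The Rayleigh quotient of $v$ gives $k^2\lambda_1(\alpha_k/k,W)\le\lambda$, and (\ref{kmin}) is proved. Since $k^{2\gamma}(t/k^2)^p=t^p/k$, the estimate (\ref{weak0}) and its sharpness follow.
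\end{proof}

If $k\ge2$, then $\alpha_k/k\ge\frac14$. So for $0<\alpha<\frac12$ and $\lambda_k<0$, Lemma \ref{one} and (\ref{weak0}) give
\begin{equation}\label{weak}
k\,|\lambda_k|^\gamma\le\ell_\gamma\int\limits_0^{2\pi}V^p\,dx,\qquad k\ge2,\quad \frac12\le\gamma\le1 .
\end{equation}
The case $\gamma=\frac12$ is obtained by letting $\gamma\downarrow\frac12$ for bounded $V$, and then by approximation in $L_1$.

\section{The sharp constant in (\ref{LT}) for small fluxes}

Fix $V$ and let $S(\beta)$ be the left-hand side of (\ref{LT}) at flux $\beta$. The inequality on the line controls the average of $S$ (see \cite[Theorem 1.1]{FGL}):
\begin{equation}\label{aver}
\overline S:=2\int\limits_0^{1/2}S(\beta)\,d\beta\le I:=\ell_\gamma\int\limits_0^{2\pi}V^p\,dx .
\end{equation}
Indeed, the periodic spectrum on $[0,2\pi n]$ is the union of the spectra at the fluxes $\frac mn$, $1\le m\le n$. Its $(j+1)$-th point is not less than the $j$-th Dirichlet eigenvalue on this interval, and the Dirichlet eigenvalues obey the inequality on the line. So $\sum_mS(\frac mn)\le|\lambda_1(0)|^\gamma+nI$, and we let $n\to\infty$.

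To pass from $\overline S$ to $S(\alpha)$ we use the following monotonicity. For $\gamma=1$ it is a form of Leggett's parity rule for persistent currents; see \cite{L}.

\begin{lemma}\label{parity}
Let $0<\gamma\le1$, $0<\beta<\frac12$ and $\lambda_N(\beta)<0$. Then
$$
(-1)^N\frac{d}{d\beta}\sum_{j=1}^N|\lambda_j(\beta)|^\gamma\ge0 .
$$
\end{lemma}

\begin{proof}
By the Hadamard theorem, $\Delta(\lambda)-\cos2\pi\beta=Q(\lambda)\prod_{j\le N}(\lambda_j-\lambda)$, where $Q$ is a locally uniformly convergent product of positive multiples of the factors $\lambda_j-\lambda$, $j>N$. Hence all derivatives of
$$
\Phi(\lambda)=\frac{(-\lambda)^{\gamma-1}}{Q(\lambda)}
$$
are non-negative for $\lambda<\min\{0,\lambda_{N+1}\}$. From $\Delta'(\lambda_j)\lambda_j'=-2\pi\sin2\pi\beta$ we obtain
$$
(-1)^N\frac{d}{d\beta}\sum_{j=1}^N|\lambda_j|^\gamma
=2\pi\gamma\sin2\pi\beta\ \sum_{j=1}^N\frac{\Phi(\lambda_j)}{\prod_{i\le N,\,i\ne j}(\lambda_j-\lambda_i)} .
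$$
The last sum is a divided difference. It equals $\Phi^{(N-1)}(\xi)/(N-1)!\ge0$ for some $\xi\in[\lambda_1,\lambda_N]$.
\end{proof}

\begin{theorem}\label{small}
Let either $\frac12\le\gamma<1$ and $0<\alpha\le\frac17$, or $1\le\gamma\le\frac32$ and $0<\alpha\le\frac15$. Then
$$
L_\gamma(\alpha)=L^1_\gamma(\alpha)=\frac{C_\gamma}{\mu_q(2\alpha)} .
$$
If $16\gamma\alpha^2\le2\gamma-1$, which is always so in the second case, then
\begin{equation}\label{const}
L_\gamma(\alpha)=\frac{(2\gamma)^\gamma}{2\pi\alpha\,(2\gamma+1)^{\gamma+\frac12}},
\end{equation}
and $V\equiv(2\gamma+1)\alpha^2$ gives equality in (\ref{LT}). Otherwise $L_\gamma(\alpha)$ is strictly larger than the right-hand side of (\ref{const}), and no constant potential is optimal.
\end{theorem}

\begin{proof}
Let $N$ be the number of negative eigenvalues at flux $\alpha$. Put $f_j=|\lambda_j(\alpha)|^\gamma$ for $j\le N$, and $f_{N+1}=0$. For $N\le1$ the required bound is contained in Lemma \ref{one}, so let $N\ge2$.

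Suppose first that $\gamma\le1$. Let $N$ be odd. For $\beta\le\alpha$ we have $\lambda_N(\beta)<0$, and Lemma \ref{parity} gives $S(\beta)\ge S(\alpha)$. For $\beta\ge\alpha$ the same lemma with $N-1$ in place of $N$ gives $S(\beta)\ge S(\alpha)-f_N$. Thus $S(\alpha)\le\overline S+(1-2\alpha)f_N$. For even $N$ the two intervals exchange their roles, and $S(\alpha)\le\overline S+2\alpha f_N$. By (\ref{weak}) we have $f_N\le I/N$, and (\ref{aver}) yields
\begin{equation}\label{many}
S(\alpha)\le\Big(1+\max\Big\{\alpha,\frac{1-2\alpha}3\Big\}\Big)I,\qquad N\ge2 .
\end{equation}
For $\alpha\le\frac17$ the factor equals $\frac{4-2\alpha}3$. The function $\frac{4-2\alpha}3\sin2\pi\alpha$ increases on $(0,\frac17]$, and its value at $\frac17$ is $\frac{26}{21}\sin\frac{2\pi}7<0.97$. In view of (\ref{L1}),
\begin{equation}\label{strict}
S(\alpha)<\frac I{\sin2\pi\alpha}\le L^1_\gamma(\alpha)\int\limits_0^{2\pi}V^p\,dx .
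\end{equation}

Now let $1\le\gamma\le\frac32$. We split each term of $S(\beta)$ into its parts below and above the level $f_2$. If $0<t<f_n$, then by the monotonicity of the bands and (\ref{ak}) the number of terms of $S(\beta)$ exceeding $t$ is at least $2\alpha_n$ on average over $\beta$. So the lower parts contribute at least $\sum_{n=2}^N2\alpha_n(f_n-f_{n+1})$ to $\overline S$.

For the upper parts we put $d=-\lambda_2(\alpha)$, $\phi(t)=(d+t)^\gamma-d^\gamma$ and $t_j(\beta)=-d-\lambda_j(\beta)$. Then $\phi(t_1(\alpha))=f_1-f_2$. If $\beta\le\alpha$, then $t_1(\beta)\ge t_1(\alpha)$. If $\beta\ge\alpha$, then $t_1(\beta),t_2(\beta)\ge0$, and Lemma \ref{parity} with the exponent $1$ and two eigenvalues gives $t_1(\beta)+t_2(\beta)\ge t_1(\alpha)$. The function $\phi$ is convex and increasing, and $2^\gamma\phi(t/2)=(2d+t)^\gamma-(2d)^\gamma\ge\phi(t)$. Hence
$$
\phi(t_1(\beta))+\phi(t_2(\beta))\ge2\phi\Big(\frac{t_1(\alpha)}2\Big)\ge\frac{f_1-f_2}{\sqrt2},\qquad \beta\ge\alpha .
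$$
Altogether,
$$
\overline S\ge\Big(2\alpha+\frac{1-2\alpha}{\sqrt2}\Big)(f_1-f_2)+\sum_{n=2}^N2\alpha_n(f_n-f_{n+1}),
\qquad S(\alpha)=\sum_{n=1}^Nn(f_n-f_{n+1}).
$$
For $\alpha\le\frac15$ the coefficient of $f_n-f_{n+1}$ in the first formula is at least $4\alpha n$. Indeed, for $n=1$ this reads $1-2\alpha\ge2\sqrt2\,\alpha$; for even $n$ we have $2\alpha_n/n\ge1-\alpha\ge4\alpha$; for odd $n\ge3$ we have $2\alpha_n/n\ge\frac23(1+\alpha)\ge4\alpha$. Thus $S(\alpha)\le I/(4\alpha)$. Here $q\le2$, so $\mu_q(2\alpha)$ is proportional to $\alpha$ on $(0,\frac14]$, and (\ref{L1}) gives $L^1_\gamma(\alpha)=L^1_\gamma(\frac14)/(4\alpha)\ge\ell_\gamma/(4\alpha)$.

So $L_\gamma(\alpha)=L^1_\gamma(\alpha)$ in both cases. The condition $(q+2)(2\alpha)^2\le1$ of \cite{NS} is the same as $16\gamma\alpha^2\le2\gamma-1$. Under this condition we get (\ref{const}), and otherwise the constant is strictly larger (for $\gamma=\frac12$ this is seen from (\ref{L1})). The right-hand side of (\ref{const}) is the maximum of $|\lambda_1|^\gamma/\int V^pdx$ over constants $V>\alpha^2$, and it is attained at $V=(2\gamma+1)\alpha^2$. Together with (\ref{strict}) this proves the remaining assertions.
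\end{proof}

\begin{rem}\label{open}
For $\gamma\le1$ the estimate (\ref{many}) holds at every flux. We expect that $L_\gamma(\alpha)=L^1_\gamma(\alpha)$ for all $\alpha$ and all $\gamma\le1$, but we prove this only for $\gamma=\frac12$. For $\gamma=1$, $\alpha=\frac12$ and two eigenvalues the question is closely tied to the ovals conjecture of \cite{BL}, recently proved in \cite{S}.

For $\gamma>1$ some restriction on the flux is necessary. The potential $V\equiv\frac{2\gamma+1}4$ has a double negative eigenvalue at $\alpha=\frac12$, and it gives $L_\gamma(\frac12)\ge L^1_\gamma(\frac14)$. For $q<2$ the minimizers for $\mu_q(\frac12)$ have constant modulus, so $\mu_q(\frac12)<\mu_q^D$ and $L^1_\gamma(\frac14)>\ell_\gamma$. At the same time $L^1_\gamma(\frac12)=\ell_\gamma$, since a real eigenfunction with flux $\frac12$ has a zero.
\end{rem}

\section{The critical exponent at an arbitrary flux}

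Put $c=\cos2\pi\alpha$. For $\kappa>0$ the operator $(-\frac{d^2}{dx^2}+\kappa^2)^{-1}$ on functions with flux $\alpha$ has the kernel $g_\kappa(x-y)/F(\kappa)$, where $g_\kappa$ has flux $\alpha$ and
\begin{equation}\label{green}
g_\kappa(x)=\frac{\sinh\kappa(2\pi-x)+e^{2\pi i\alpha}\sinh\kappa x}{\sinh2\pi\kappa},\quad 0\le x\le2\pi;
\qquad
F(\kappa)=2\kappa\,\frac{\cosh2\pi\kappa-c}{\sinh2\pi\kappa}.
\end{equation}
Note that
\begin{equation}\label{gprop}
g_\kappa(0)=1,\qquad g_\kappa(-x)=\overline{g_\kappa(x)},\qquad -2\operatorname{Re}g_\kappa'(+0)=F(\kappa),
\end{equation}
and that $g_\kappa$ has no zeros if $\alpha<\frac12$.

\begin{theorem}\label{crit}
Formula (\ref{main1}) holds for all $0<\alpha\le\frac12$. Moreover, for $\frac17\le\alpha\le\frac12$ and $0\le V\in L_1(0,2\pi)$ we have the stronger inequality
\begin{equation}\label{strong}
\sum_{\lambda_j<0}F\big(|\lambda_j|^{\frac12}\big)\le\int\limits_0^{2\pi}V\,dx .
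\end{equation}
\end{theorem}

The proof of (\ref{strong}) follows the majorization scheme of \cite{HLT} and \cite{HLW}. On the line that scheme rests on the fact that the quotient of two Green functions $e^{-\kappa|x|}$ is positive definite. On the ring we replace this fact by the following lemma, in which the kernels with fluxes $\alpha$ and $-\alpha$ are coupled. It is proved in Section 5.

\begin{lemma}\label{key}
Let $\frac17\le\alpha<\frac12$, $\alpha\ne\frac14$, and $\kappa>0$. There are numbers $h_m\ge0$, $m\in\mathbb Z+2\alpha$, with finite sum $\omega$, such that
\begin{equation}\label{gen}
\partial_\kappa g_\kappa(x)=-\omega\,g_\kappa(x)+\sum_mh_me^{imx}\,\overline{g_\kappa(x)},\qquad x\in\mathbb R .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{crit}]
We begin with (\ref{strong}). We may assume that $\alpha\ne\frac14,\frac12$, because the eigenvalues and $F$ are continuous in $\alpha$, and $F>0$. Let $K_\kappa$ be the operator in $L_2(0,2\pi)$ with the kernel
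$$
\sqrt{V(x)}\,g_\kappa(x-y)\sqrt{V(y)} .
$$
It is non-negative, its trace equals $\int V dx$, and it is smooth in $\kappa$ in the Hilbert--Schmidt norm. The operator $\overline K_\kappa$ with the complex conjugate kernel has the same eigenvalues. Let $U_m$ be the unitary operator of multiplication by $e^{imx}$. By (\ref{gen}),
$$
K_{\kappa+\varepsilon}=(1-\varepsilon\omega)K_\kappa+\varepsilon\sum_mh_mU_m\overline K_\kappa U_m^*+O(\varepsilon^2),\qquad \varepsilon\downarrow0 .
$$
The sum $\Sigma_n$ of the $n$ largest singular values is a unitarily invariant norm. Hence $\Sigma_n(K_{\kappa+\varepsilon})\le\Sigma_n(K_\kappa)+O(\varepsilon^2)$. So the continuous function $\kappa\mapsto\Sigma_n(K_\kappa)$ has non-positive upper right derivative everywhere, and it does not increase.

Write the negative eigenvalues as $\lambda_j=-\kappa_j^2$, $\kappa_1\ge\dots\ge\kappa_N>0$. By the Birman--Schwinger principle, the $j$-th largest eigenvalue of $K_{\kappa_j}$ equals $F(\kappa_j)$. Therefore, with $\Sigma_0=0$,
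$$
\Sigma_j(K_{\kappa_j})=\Sigma_{j-1}(K_{\kappa_j})+F(\kappa_j),
\qquad
\Sigma_{j-1}(K_{\kappa_j})\ge\Sigma_{j-1}(K_{\kappa_{j-1}})\quad(j\ge2).
$$
By induction, $\sum_jF(\kappa_j)\le\Sigma_N(K_{\kappa_N})\le\operatorname{tr}K_{\kappa_N}$, which is (\ref{strong}).

If $\alpha\ge\frac14$, then $c\le0$ and $F(\kappa)\ge2\kappa$. If $\alpha\le\frac14$, then the identity
$$
(X-c)^2-(1-c^2)(X^2-1)=(cX-1)^2
$$
with $X=\cosh2\pi\kappa$ shows that $F(\kappa)\ge2\kappa\sin2\pi\alpha$. So (\ref{strong}) gives the upper bounds in (\ref{main1}) for $\alpha\ge\frac17$.

For $\alpha\le\frac17$, Theorem \ref{small} gives $L_{1/2}(\alpha)=(2\pi)^{-\frac12}/\mu_\infty(2\alpha)$. A function $w$ with flux $2\alpha$ satisfies
$$
2|w(s)|\sin2\pi\alpha=|w(s+2\pi)-w(s)|\le\sqrt{2\pi}\,\|w'\|_2,
$$
and again $L_{1/2}(\alpha)\le1/(2\sin2\pi\alpha)$. The matching lower bounds for all $\alpha$ are contained in Lemma \ref{one}.
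\end{proof}

\begin{rem}
For every $\kappa>0$, inequality (\ref{strong}) becomes an equality for the point interaction $V=F(\kappa)\delta_0$, whose eigenfunction is $g_\kappa$. Thus the total mass of a potential is at least the total mass of the point interactions that produce its negative eigenvalues one at a time.
\end{rem}

\section{Proof of Lemma \ref{key}}

For a real number $\omega$, to be chosen below, put
$$
h=\frac{\partial_\kappa g_\kappa+\omega g_\kappa}{\overline{g_\kappa}} .
$$
This function is continuous on $\mathbb R$ and smooth on $[0,2\pi]$, and it has flux $2\alpha$. By (\ref{gprop}),
$$
h(0)=\omega,\qquad h(-x)=\overline{h(x)},\qquad
h'(+0)=\partial_\kappa g_\kappa'(+0)+2i\omega\operatorname{Im}g_\kappa'(+0).
$$
In particular, $h'(-0)-h'(+0)=-2\operatorname{Re}h'(+0)=F'(\kappa)$. The Fourier coefficients
$$
h_m=\frac1{2\pi}\int\limits_0^{2\pi}h(x)e^{-imx}\,dx,\qquad m\in\mathbb Z+2\alpha,
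$$
are real, and two integrations by parts give
$$
2\pi m^2h_m=F'(\kappa)-\int\limits_0^{2\pi}h''(x)e^{-imx}\,dx .
$$
So the Fourier series converges absolutely, $\sum h_m=\omega$, and (\ref{gen}) holds. Since $2\alpha\notin\mathbb Z$, we always have $m\ne0$. It remains to choose $\omega$ so that
\begin{equation}\label{goal}
\int\limits_0^{2\pi}|h''|\,dx\le F'(\kappa).
\end{equation}

Set $\tau=\pi\kappa$ and $s=\kappa(x-\pi)\in[-\tau,\tau]$. Define $\delta=\delta(\kappa)$ by
\begin{equation}\label{delta}
\tan\delta=\tanh\tau\,\cot\pi\alpha,\qquad 0<\delta<\frac\pi2-\pi\alpha .
\end{equation}
The numerator of $g_\kappa$ in (\ref{green}) equals $2e^{i\pi\alpha}(\cos\pi\alpha\sinh\tau\cosh s+i\sin\pi\alpha\cosh\tau\sinh s)$. Therefore, with $t=s+i\delta$ and a smooth function $R=R(\kappa)>0$,
$$
g_\kappa=ie^{i\pi\alpha}R\sinh(t-2i\delta),\qquad \overline{g_\kappa}=-ie^{-i\pi\alpha}R\sinh t .
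$$
At fixed $x$ we have $\partial_\kappa(s-i\delta)=\frac t\kappa-ib$, where $b=\frac\delta\kappa+\delta'(\kappa)$ is real. Hence
$$
h=-\frac{e^{2\pi i\alpha}}{\sinh t}\,\bigg\{\Big[\Big(\omega+\frac{R'}R\Big)\sinh(t-2i\delta)-ib\cosh(t-2i\delta)\Big]+\frac t\kappa\cosh(t-2i\delta)\bigg\}.
$$
We choose
$$
\omega=-\frac{R'}R-b\cot2\delta ,
$$
which removes the pole at $t=0$. Indeed, the expression in square brackets then vanishes at $t=0$, so it is a constant multiple of $\sinh t$. Since $\cosh(t-2i\delta)=\cos2\delta\cosh t-i\sin2\delta\sinh t$, we arrive at
$$
h=-e^{2\pi i\alpha}\,\frac{\cos2\delta}\kappa\,z(t)+(\text{an affine function of }x),\qquad z(t)=t\coth t .
$$
Thus (\ref{goal}) takes the form
\begin{equation}\label{goal2}
J:=|\cos2\delta|\int\limits_{-\tau}^{\tau}|z''(s+i\delta)|\,ds\le F'(\kappa)
=\frac{d}{d\tau}\Big(2\tau\,\frac{\cosh2\tau-c}{\sinh2\tau}\Big).
\end{equation}

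For $|\operatorname{Im}t|<\pi$ we have
$$
\int\limits_{\mathbb R}\frac{dv}{\cosh v+\cosh t}=\frac{2t}{\sinh t},
\qquad
z''(t)=\int\limits_{\mathbb R}\frac{dv}{(\cosh v+\cosh t)^2};
$$
the first formula is classical, and the second one follows from it by differentiation. Moreover,
$$
|\cosh v+\cosh(s+i\delta)|^2=\big(\cosh(s+v)+\cos\delta\big)\big(\cosh(s-v)+\cos\delta\big).
$$
We use this identity in two ways. From $\cosh y+\cos\delta\ge(\cosh y+1)\cos^2\frac\delta2$ we get
\begin{equation}\label{z1}
|z''(s+i\delta)|\le\frac{z''(s)}{\cos^4(\delta/2)} .
\end{equation}
Integration in the variables $s+v$ and $s-v$ gives
\begin{equation}\label{z2}
\int\limits_{\mathbb R}|z''(s+i\delta)|\,ds\le\frac12\bigg(\int\limits_{\mathbb R}\frac{dy}{\cosh y+\cos\delta}\bigg)^2=2\Big(\frac\delta{\sin\delta}\Big)^2 .
\end{equation}

Let $\delta\le\frac\pi4$. Then $0\le\cos2\delta\le\cos\delta\le\cos^4\frac\delta2$, and (\ref{z1}) implies $J\le2z'(\tau)$. On the other hand,
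$$
F'(\kappa)=2z'(\tau)-(1+c)\,\frac d{d\tau}\,\frac{2\tau}{\sinh2\tau}\ge2z'(\tau),
$$
and (\ref{goal2}) holds.

Let $\delta>\frac\pi4$. With $X=\cosh2\tau$, relation (\ref{delta}) reads $\tan^2\delta=\frac{X-1}{X+1}\cdot\frac{1+c}{1-c}$. Consequently,
$$
0<-\cos2\delta=\frac{cX-1}{X-c},
$$
so that $cX>1$ and $c>0$. The assumption $\alpha\ge\frac17$ gives $c\le\cos\frac{2\pi}7<0.624$ and $\delta<\frac{5\pi}{14}$. Hence $(\delta/\sin\delta)^2<1.56<\frac1c$, and (\ref{z2}) yields
$$
J\le2\,\frac{X-\frac1c}{X-c}.
$$
At the same time,
$$
F'(\kappa)=2\,\frac{X-c}{\sinh2\tau}+4\tau\,\frac{cX-1}{\sinh^22\tau}\ge2\,\frac{X-c}X .
$$
Since $2c<\frac1c$, we have $X(X-\frac1c)\le(X-c)^2$. This proves (\ref{goal2}) in the remaining case, and the lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{BL} R.D. Benguria, M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61.

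\bibitem{DELL} J. Dolbeault, M.J. Esteban, A. Laptev, M. Loss, Magnetic rings, J. Math. Phys. 59 (2018), 051504.

\bibitem{E} M.S.P. Eastham, The spectral theory of periodic differential equations, Scottish Academic Press, 1973.

\bibitem{FGL} R.L. Frank, D. Gontier, M. Lewin, The periodic Lieb--Thirring inequality, arXiv:2010.02981.

\bibitem{HLW} D. Hundertmark, A. Laptev, T. Weidl, New bounds on the Lieb--Thirring constants, Invent. Math. 140 (2000), 693--704.

\bibitem{HLT} D. Hundertmark, E.H. Lieb, L.E. Thomas, A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, Adv. Theor. Math. Phys. 2 (1998), 719--731.

\bibitem{IL} A. Ilyin, A. Laptev, Magnetic Lieb--Thirring inequalities on the torus, arXiv:2305.20023.

\bibitem{ILLZ} A. Ilyin, A. Laptev, M. Loss, S. Zelik, One-dimensional interpolation inequalities, Carlson--Landau inequalities and magnetic Schr\"odinger operators, Int. Math. Res. Not. (2016), no. 4, 1190--1222.

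\bibitem{LRS} A. Laptev, L. Read, L. Schimmer, Calogero type bounds in two dimensions, arXiv:2111.13629.

\bibitem{LT} E.H. Lieb, W.E. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{L} D. Loss, Parity effects in a Luttinger liquid: diamagnetic and paramagnetic ground states, Phys. Rev. Lett. 69 (1992), 343--346.

\bibitem{NS} A.I. Nazarov, A.P. Scheglova, On the sharp constant in ``magnetic'' 1D embedding theorem, Russ. J. Math. Phys. 25 (2018), 67--72.

\bibitem{OAI} OpenAI, Sharp one-dimensional Lieb--Thirring constants, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{RS} L. Read, M.R. Schulz, The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.

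\bibitem{S} D. Suragan, A proof of the Ovals conjecture, arXiv:2611.31665.

\bibitem{WMZ} Q. Wei, G. Meng, M. Zhang, Extremal values of eigenvalues of Sturm--Liouville operators with potentials in $L^1$ balls, J. Differential Equations 247 (2009), 364--400.

\end{thebibliography}

\end{document}
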